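\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}

\title[positively curved manifolds with prescribed eigenvalues]{On positively curved manifolds with prescribed embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive sectional curvature, embedded eigenvalues, dense point spectrum, Pr\"ufer transformation.}
\thanks{{\em 2020 Mathematics Subject Classification.} Primary: 58J50. Secondary: 53C21, 35P05}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
In this paper, we study the equation
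\begin{align*}
-\Delta_gu=Eu,\qquad u\in L^2(M),
\end{align*}
on a complete noncompact manifold of positive sectional curvature. The essential spectrum is $[0,\infty)$, and Hua and Qin recently disproved Yau's conjecture that there are no eigenvalues. We determine which sets can lie in the point spectrum. For every $n\geq3$ and every countable $S\subset(0,\infty)$, we construct a complete metric of positive sectional curvature on $\R^n$ for which each point of $S$ is an eigenvalue. In particular, the eigenvalues can be dense in $[0,\infty)$. The volume growth is linear if $S$ is finite, and arbitrarily close to linear if $S$ is infinite.
\end{abstract}
\maketitle

\section{introduction}
Let $(M,g)$ be a complete noncompact Riemannian manifold of dimension $n$. We are concerned with square integrable solutions of
\begin{align}
-\Delta_gu=Eu.
\end{align}
If the sectional curvature is nonnegative, the essential spectrum of $-\Delta_g$ is $[0,\infty)$ (\cite{Wang,LZ}), so that any eigenvalue is embedded. Yau conjectured that there is none (see \cite[Chapter VIII]{SY} and \cite{HQ}). Absence of eigenvalues is known for rotationally symmetric metrics \cite{Esc} and under various further conditions on the curvature \cite{Karp,EF,DG}. Very recently, Hua and Qin \cite{HQ} disproved the conjecture by deforming a rotationally symmetric metric and working with the first odd eigenfunction of a limiting sphere.

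Much more is known when no sign is imposed. Von Neumann and Wigner \cite{vNW} embedded one eigenvalue in the spectrum of a Schr\"odinger operator by means of an oscillating potential, and Naboko \cite{Nab} and Simon \cite{Sim} embedded dense sets. Kumura \cite{Kum} carried the first example over to asymptotically hyperbolic manifolds. Jitomirskaya and Liu \cite{JL} then embedded an arbitrary countable set, on both asymptotically flat and asymptotically hyperbolic manifolds. Lyu and Yang \cite{LY} treated perturbed periodic operators and allowed certain resonances among the prescribed eigenvalues.

These results leave the question of how large the point spectrum of a positively curved manifold can be. Can it be prescribed, can it be dense, and can it accumulate at zero? We know of no earlier example with any of these properties. There are three difficulties. First, on an end $dt^2+\gamma_t$ of positive curvature the cross-sections $\gamma_t$ increase and are concave in $t$. This leaves no room for a Wigner--von Neumann oscillation in $t$. Second, a solution decays exponentially when it follows an eigenvalue of $\gamma_t$ that is larger than $E$. To produce small eigenvalues we have to enlarge the cross-section without bound. Its eigenvalues then fall below every fixed $E$, and each of them opens a channel through which an old eigenfunction can radiate. Third, a correction made for one eigenfunction disturbs all the others.

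We adapt the scheme of Lyu and Yang \cite{LY}, which develops an idea of Kiselev \cite{Kis}. Their perturbation is a sum of feedback terms $\sin2\theta_j$, where $\theta_j$ is the Pr\"ufer angle of the solution at $E_j$. The $j$-th term is switched on at a distant point $T_j$ and stays on, so that all solutions are controlled at once and continuously. We apply this feedback across the end instead of along it. The term $\sin2\theta_j$ is replaced by a product of two eigenfunctions of the cross-section. These products are independent for different $j$ (Lemma \ref{independent}), and the feedback varies so slowly in $t$ that the curvature stays positive. We use it to hand each solution back and forth between two kinds of modes. One kind is insensitive to stretching the cross-section and the other to thickening it, so the cross-section can grow in all directions while every solution keeps decaying. No symmetry protects the eigenvalues. Our main results are Theorems \ref{finite} and \ref{countable}.

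Three further ideas are borrowed. Passing a solution from one transversal mode to another is the device of Pli\'s \cite{Plis}, Miller \cite{Mil} and Meshkov \cite{Mes}. Keeping an eigenvalue by a transversality argument is in the spirit of \cite{CdV,AHM}. That an eigenvalue may rise while a convex body grows (Lemma \ref{bump}) is analogous to the failure of domain monotonicity for Neumann eigenvalues (see \cite{FK}). For that step, \cite{HQ} is the closest earlier work.

The paper is arranged in the following way. In Section 2, we estimate eigenvalues of cross-sections and state the main results. Section 3 introduces slowly varying ends, and Section 4 contains the non-resonance lemmas. In Section 5, we control finitely many solutions along a path of cross-sections. In Section 6, we choose the paths and prove the theorems. Two standard lemmas are proved in the appendix.

\section{estimates of the eigenvalues of the cross-sections and main results}
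Throughout, $n\geq3$, $p=n-2$ and $\Sigma=S^{n-1}$. The eigenvalue of $-\Delta_\gamma$ that belongs to an eigenfunction on $(\Sigma,\gamma)$ is called its \emph{level}. Consider smooth metrics of positive sectional curvature of the form
\begin{align}\label{rev}
\gamma=dx^2+f(x)^2g_{S^p},\qquad 0\leq x\leq2X,\qquad f(2X-x)=f(x).
\end{align}
Then $f$ is concave, and increasing on $[0,X]$. Such a metric is induced on the boundary of a smooth convex body of revolution in $\R_z\times\R^{p+1}$ with positive principal curvatures. Let $\ell$ be the half-height of this body and $\rho=f(X)$ its equatorial radius, so that $\ell\leq X\leq\ell+\rho$. We write $\gamma\in\K$ if, for $z$ near $0$, the radius at height $z$ equals
\begin{align}\label{band}
\rho\sqrt{1-z^2/b^2}\qquad\text{for some }b>\rho.
\end{align}
Dilating the two factors of $\R\times\R^{p+1}$ gives metrics $\gamma[\ell,\rho]$ on $\Sigma$ with any half-height and radius. They are nondecreasing in $\ell$ and $\rho$ as quadratic forms, and the ratio $b/\ell$ is the same for all of them.

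If $Y_m$ is a spherical harmonic of degree $m$ on $S^p$, then $F(x)Y_m$ has level $\mu$ when
\begin{align}\label{radial}
-f^{-p}(f^pF')'+m(m+p-1)f^{-2}F=\mu F.
\end{align}
For each $m$, the eigenvalues of \eqref{radial} are simple and not smaller than
\begin{align*}
\Lambda_m=m(m+p-1)\rho^{-2},
\end{align*}
and $F$ is even or odd about the equator. The eigenvalues $0=\nu_0<\nu_1<\cdots$ for $m=0$ are called \emph{axial}. For $m\geq1$, the lowest eigenvalue $\alpha_m$ is called \emph{angular}. We use the same words for the eigenfunctions. One has $\Lambda_m<\alpha_m<\alpha_{m+1}$. By simplicity, these eigenvalues and their eigenfunctions depend smoothly on parameters.

\begin{lemma}\label{prufer}
There is $C=C(n)$ such that for every metric \eqref{rev} and every $N\geq1$, the number $k=\sqrt{\nu_N}$ and the axial eigenfunction with $\phi(0)=1$ satisfy
\begin{align*}
\abs{kX-\frac{\pi N}{2}}\leq C,\qquad \int_0^X\phi^2f^p\,dx\leq CXf(1/k)^p.
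\end{align*}
\end{lemma}
\begin{proof}
The function $\phi^2+k^{-2}\phi'^2$ is nonincreasing on $[0,X]$, and
\begin{align}\label{volterra}
\phi'(x)=-k^2\int_0^x\left(\frac{f(y)}{f(x)}\right)^p\phi(y)\,dy.
\end{align}
Hence $\abs{\phi}\leq1$ and $\abs{\phi'}\leq k^2x$. It follows that $\phi\geq\frac12$ for $x\leq1/k$, and so $1/k<X$. The function $w=f^{p/2}\phi$ solves $-w''+Qw=k^2w$ with
$Q=\frac p2(f'/f)'+\frac{p^2}4(f'/f)^2$.
By concavity, $f'/f$ decreases and lies between $0$ and $1/x$. Thus $\int_{1/k}^X\abs Q\leq Ck$. The Pr\"ufer variables $w=R\sin\theta$, $w'=kR\cos\theta$ obey
\begin{align*}
(\ln R)'=\frac{Q}{2k}\sin2\theta,\qquad\theta'=k-\frac Qk\sin^2\theta,
\end{align*}
and we may take $\theta(1/k)\in(0,\pi)$. Therefore $R\leq CR(1/k)\leq Cf(1/k)^{p/2}$ on $[1/k,X]$, and $\abs{\theta(X)-kX}\leq C$. Since $\phi$ has $N$ zeros, placed symmetrically, $\abs{\theta(X)-\pi N/2}\leq2\pi$. Both estimates follow.
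\end{proof}

\begin{lemma}\label{zeropoint}
Fix $\gamma\in\K$ and $m\geq1$. As $\ell\to\infty$, locally uniformly in $\rho$, the metric $\gamma[\ell,\rho]$ satisfies
\begin{align*}
0<\alpha_m-\Lambda_m\leq(1+o(1))\sqrt{\Lambda_m}/b.
\end{align*}
This remains true if $f$ is changed within a bounded distance of the poles and $\max f$ is unchanged.
\end{lemma}
\begin{proof}
Formula \eqref{band} holds for $\abs z\leq c\ell$, and $b$ is proportional to $\ell$. Use as a test function $F=\exp(-\sqrt{\Lambda_m}z^2/2b)$, cut off to this band. It is concentrated on $\abs z=O(\sqrt b)$. There $dx/dz$ and $f/\rho$ tend to $1$, and $m(m+p-1)f^{-2}-\Lambda_m=(1+o(1))\Lambda_mz^2/b^2$. The bound is the ground state energy of this harmonic oscillator.
\end{proof}

\begin{lemma}\label{bump}
There is $B=B(n)>1$ with the following property. Fix $\gamma\in\K$, $E>0$ and a compact set of radii $\rho$, and put
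\begin{align}\label{epsl}
\epsilon_\ell=\frac{\sqrt E}{B\ell}.
\end{align}
Suppose that $\ell$ is large and that $\nu_N=E+\epsilon_\ell$ for $\gamma^0=\gamma[\ell,\rho]$ and some $N$. Then there is a smooth nondecreasing family $\gamma^\beta\in\K$, $0\leq\beta\leq1$, such that
\begin{align*}
\partial_\beta\nu_N\geq10\epsilon_\ell.
\end{align*}
It differs from $\gamma^0$ only within a bounded distance of the poles. It has the same $X$ and $\rho$, and half-height $\ell+o(1)$.
\end{lemma}
\begin{proof}
By scaling, assume $E=1$. The poles of the body are nondegenerate. Hence there are numbers $\varepsilon\asymp\ell^{-1/2}$ such that $f/\varepsilon\to\sqrt x$ in $C^2_{loc}(0,\infty)$ as $\ell\to\infty$.

The solution of \eqref{volterra} with $k=1$, $f=\sqrt x$ and $\phi(0)=1$ is of Bessel type and has a simple zero. Choose a smooth $\zeta\geq0$, $\zeta\not\equiv0$, supported near this zero and small in $C^2$, with two properties. For $0\leq\beta\leq1$, the function $\sqrt x(1+\beta\zeta)$ has positive first and negative second derivative. Moreover, the corresponding solution of \eqref{volterra} satisfies $\phi'^2-\phi^2>0$ on $\operatorname{supp}\zeta$. This choice depends only on $n$.

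Let $\gamma^\beta$ be given by $f_\beta=f(1+\beta\zeta)$ on $[0,X]$. For large $\ell$ we have $f_\beta''<0<f_\beta'=O(\varepsilon)$ on $\operatorname{supp}\zeta$. So the curvature is positive, and the half-height $\int_0^X(1-f_\beta'^2)^{1/2}$ changes by $O(\varepsilon^2)$. By Lemma \ref{prufer}, $\nu_N\to1$ uniformly in $\beta$. By \eqref{volterra}, the eigenfunction converges in $C^1_{loc}$ to the solution for $\sqrt x(1+\beta\zeta)$. Differentiating the Rayleigh quotient gives
\begin{align*}
\partial_\beta\nu_N=\frac{p\int_0^X\frac{\zeta}{1+\beta\zeta}(\phi'^2-\nu_N\phi^2)f_\beta^p\,dx}{\int_0^X\phi^2f_\beta^p\,dx}\geq\frac{c\,\varepsilon^p}{C\ell\,\varepsilon^p}.
\end{align*}
Here we used Lemma \ref{prufer} in the denominator, and $c,C$ depend only on $n$. Take $B>\max\{1,10C/c\}$.
\end{proof}

We can now state the main results.

\begin{theorem}\label{finite}
Let $n\geq3$ and let $S\subset(0,\infty)$ be finite. Then there is a complete smooth metric $g$ on $\R^n$, with bounded positive sectional curvature and linear volume growth, such that every $E\in S$ is an eigenvalue of $-\Delta_g$ on $L^2$.
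\end{theorem}

\begin{theorem}\label{countable}
Let $n\geq3$, let $S\subset(0,\infty)$ be countable, and let $h(R)\to\infty$ as $R\to\infty$. Then there is a complete smooth metric $g$ on $\R^n$ with positive sectional curvature and
\begin{align*}
\operatorname{vol}B(0,R)\leq h(R)R\qquad\text{for all large }R,
\end{align*}
such that every $E\in S$ is an eigenvalue of $-\Delta_g$ on $L^2$.
\end{theorem}

\begin{remark}
The condition on $S$ is also necessary. The point spectrum is countable, and it does not contain $0$ because the volume is infinite. We do not claim that $S$ is the whole point spectrum, and we do not treat $n=2$.
\end{remark}

\section{slowly varying ends}
Let $M=\R^n$. Fix a smooth function $t\geq0$ that equals the Euclidean radius outside the unit ball, and identify that region with $[1,\infty)\times\Sigma$. Sobolev and $C^k$ norms refer to a fixed metric that is a product there.

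We call $g$ a \emph{model metric with cross-section $\gamma$} if both metrics have positive sectional curvature and, for large $t$,
\begin{align}\label{model}
g=dt^2+r(t)^2\gamma,\qquad\abs{\partial_t^i(r-1)}\leq C_it^{-2-i}\ \ (i\geq0),\qquad r''\leq-ct^{-4}.
\end{align}
Its sectional curvature is then at least $c(1+t)^{-4}$. For $E>0$ put
\begin{align*}
Z(E)=\{z\in\mathbb C:z^2+E\text{ is an eigenvalue of }-\Delta_\gamma\}\subset\R\cup i\R.
\end{align*}
We use three classical facts.
\begin{enumerate}[(F1)]
\item If $z\neq0$, $z^2\in\R$ and $V\in L^1(1,\infty)$, then $w''=(z^2+V)w$ has solutions with $(w,w')=e^{\pm zt}((1,\pm z)+o(1))$ \cite{East}. Thus, if $\phi$ has level $z^2+E$, the equation $(\Delta_g+E)u=0$ has separated solutions $a(t)\phi$ on the end with $a=e^{\pm zt}(1+o(1))$.
\item If $g\to dt^2+\gamma$ at infinity and $\vartheta\notin\operatorname{Re}Z(E)$, then $\Delta_g+E$ is Fredholm from $e^{\vartheta t}H^{i+2}$ to $e^{\vartheta t}H^i$. Its range is the annihilator of the solutions in $e^{-\vartheta t}L^2$ \cite{LM}.
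\item On a connected manifold, a solution of $(\Delta+E)u=0$ that vanishes on an open set is zero \cite{Aro}.
\end{enumerate}

Let $\kappa\neq0$ be real, and let $\phi\neq0$ be a real eigenfunction of level $E+\kappa^2$. A solution of $(\Delta_g+E)u=0$ on $M$ has \emph{profile} $(\phi,\kappa)$ if
\begin{align*}
u=a(t)\left(\phi+O(e^{-\eta t})\right)
\end{align*}
with all derivatives. Here $\eta>0$, and $a\phi$ is a separated solution with $e^{\kappa t}a(t)$ tending to a positive limit. If $\kappa>0$, then $u\in L^2$.

\begin{lemma}\label{expansion}
Let $g$ be a model metric and $0\notin Z(E)$. Let $w\neq0$ be a real solution of $(\Delta_g+E)w=0$ on $M$ of at most exponential growth. Then for some $\vartheta\in\R$,
\begin{align*}
w=\sum_{z\in Z(E),\ \operatorname{Re}z=\vartheta}e^{zt}\psi_z+o(e^{\vartheta t})
\end{align*}
with all derivatives, where the $\psi_z$ have levels $z^2+E$ and are not all zero. If $\vartheta<0$, then $w$ has profile $(\psi_\vartheta,-\vartheta)$.
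\end{lemma}
The proof is in the appendix.

\begin{lemma}\label{start}
Let $g$ be a model metric, let $0\notin Z(E)$, and let $\mu>E$ be an eigenvalue of $-\Delta_\gamma$. Then there is a solution with profile $(\phi,\kappa)$ for some $\phi$ of level $\mu$ and one of the two values $\kappa=\pm\sqrt{\mu-E}$.
\end{lemma}
\begin{proof}
Let $k=\sqrt{\mu-E}$. If some solution has $\vartheta=-k$ in Lemma \ref{expansion}, we are done. Otherwise, for small $\eta>0$, every nonzero solution $w\in e^{-(k-\eta)t}L^2$ has $\vartheta<-k$. Take a separated solution $a\phi$ with $a\sim e^{kt}$, and a cutoff $\chi$ supported in the end and equal to $1$ near infinity. By Green's formula, $G=(\Delta_g+E)(\chi a\phi)\in C_c^\infty$ is orthogonal to all these $w$. By (F2), $G=(\Delta_g+E)v$ with $v\in e^{(k-\eta)t}H^2$. Then $\chi a\phi-v$ has profile $(\phi,-k)$.
\end{proof}

Given distinct $E_1,\dots,E_k>0$, an \emph{admissible path} is a smooth family $(\gamma_s,\phi_j(s),\kappa_j(s))$, with $0\leq s\leq1$ and $1\leq j\leq k$, such that:
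\begin{enumerate}[(a)]
\item $\gamma_s$ has positive curvature, $\partial_s\gamma_s$ is positive definite, and $\gamma_s\in\K$ if $k\geq1$;
\item $\phi_j(s)\neq0$ is a real eigenfunction of $\gamma_s$ of level $\mu_j=E_j+\kappa_j^2$, and $\mu_1,\dots,\mu_k$ are distinct for each $s$;
\item the $\kappa_j$ are real, at most one of them vanishes at each $s$, and $\kappa_j(0)\neq0$, $\kappa_j(1)>0$;
\item near $s=0$ and near $s=1$, the $\phi_j$ do not depend on $s$ and $\gamma_s$ is a constant multiple of $\gamma_0$, respectively $\gamma_1$.
\end{enumerate}

We attach such a path to a model metric $g$ with cross-section $\gamma_0$. For a large constant $A$, let
\begin{align*}
s(\tau)=A^{-1}\ln\left(e^A-(e^A-1)(1+\tau)^{-2}\right),\qquad\tau\geq0.
\end{align*}
This function increases from $0$ to $1$, and
\begin{align}\label{concave}
-s''\geq As'^2+c(1+\tau)^{-4}.
\end{align}
Choose $0<5\tau_1<\tau_2$ so that (d) applies and no $\kappa_j$ vanishes for $\tau\leq5\tau_1$ and for $\tau\geq\tau_2$. For $\tau\leq5\tau_1$, write $\gamma_{s(\tau)}=\lambda(\tau)^2\gamma_0$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For large $T$, put $L=T^4$, $\tau=t/L$ and
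\begin{align*}
r_L(t)=1+\left(1-\chi(\tau/\tau_1)\right)(r(t)-1)+\chi(t/T)(\lambda(\tau)-1).
\end{align*}
We write $O_\tau(L^{-i})$ for a function that is $O(L^{-i})$ together with all its derivatives in $\tau$ and on $\Sigma$. Given $\sigma=O_\tau(L^{-1})$ supported in $\tau\in I:=[3\tau_1,\tau_2+2]$, define
\begin{align}\label{gL}
g_L=\begin{cases}
g,&t\leq T,\\
dt^2+r_L(t)^2\gamma_0,&T\leq t\leq2\tau_1L,\\
dt^2+e^{2\sigma}\gamma_{s(\tau)},&t\geq2\tau_1L.
\end{cases}
\end{align}

\begin{lemma}\label{curvature}
If $A$ is fixed large enough, then for all large $T$, $g_L$ is a model metric with cross-section $\gamma_1$. Its sectional curvature is at least $cL^{-2}(1+\tau)^{-4}$.
\end{lemma}
\begin{proof}
Consider first $dt^2+\gamma_{s(\tau)}$. Every $2$-plane is spanned by $U$ and $\cos\alpha\,\partial_t+\sin\alpha\,V$, where $U,V$ are orthonormal and tangent to $\Sigma$. Its curvature is
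\begin{align*}
\cos^2\alpha\,\sec(U,\partial_t)+2\sin\alpha\cos\alpha\,R(U,\partial_t,V,U)+\sin^2\alpha\,\sec(U,V).
\end{align*}
The Gauss, Codazzi and Riccati equations, together with (a), give
\begin{align*}
\sec(U,V)\geq c,\quad\abs{R(U,\partial_t,V,U)}\leq CL^{-1}s',\quad\sec(U,\partial_t)\geq L^{-2}(c\abs{s''}-Cs'^2)
\end{align*}
for large $L$, with $c,C$ independent of $A$. By \eqref{concave}, the stated bound holds for large $A$. In particular $\lambda''<0$. The factor $e^{2\sigma}$ changes the three quantities by $O(L^{-1})$, $O(L^{-2})$ and $O(L^{-3})$ respectively, and only for $\tau\in I$. So the bound persists.

On $[T,2\tau_1L]$ the metric is a warped product with $r_L'=o(1)$, and it suffices to show that $r_L''\leq-cL^{-2}$. On $[T,2T]$, one has $r_L''=r''+O(T^{-5})\leq-cT^{-4}$. On $[2T,\tau_1L]$, one has $r_L''=r''+L^{-2}\lambda''$. On $[\tau_1L,2\tau_1L]$, one has $r_L''=L^{-2}\lambda''+O(L^{-4})$. For $t\leq T$, the curvature is at least $cT^{-4}$. Finally, \eqref{model} follows from (d) and the formula for $s(\tau)$.
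\end{proof}

On a warped product $dt^2+r^2\gamma$, let $\phi$ have level $\mu$ for $\gamma$. Then $e^{-\int K}\phi$ solves $(\Delta+E)u=0$ if and only if
\begin{align}\label{riccati}
K'=K^2-(p+1)\frac{r'}rK-\kappa^2,\qquad\kappa^2=\mu r^{-2}-E.
\end{align}

\begin{lemma}\label{LG}
On an interval $J$, let $r$ lie between fixed positive constants, let $\kappa$ be real with constant sign and $\abs\kappa\geq c>0$, and let $\abs{r'}\leq\delta$ with $\delta$ small. Then \eqref{riccati} has a solution with $\abs{K-\kappa}\leq C\delta$. Two solutions with $\abs{K-\kappa}\leq c/4$ differ by at most $Ce^{-c\operatorname{dist}(t,\partial J)}$. If $r$ is a fixed smooth function of $\tau=t/L$ on some open $\tau$-interval, then $K-\kappa=O_\tau(L^{-1})$ on its compact subsets.
\end{lemma}
This lemma is also proved in the appendix.

\section{non-resonance of products of eigenfunctions}
Let $\dot\Delta(q)$ denote the derivative of $\Delta_{g+\epsilon q}$ at $\epsilon=0$, and define the symmetric tensor
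\begin{align*}
\T_E(u,w)=\tfrac12(du\otimes dw+dw\otimes du)-\tfrac12\left(\langle du,dw\rangle-Euw\right)g.
\end{align*}
All products are complex bilinear. If $(\Delta_g+E)u=0$ and $q$ has compact support, then differentiating Green's formula with respect to the metric gives
\begin{align}\label{variation}
\int w\,\dot\Delta(q)u=\int\langle q,\T_E(u,w)\rangle.
\end{align}

\begin{lemma}\label{single}
If $E>0$ and $\T_E(u,w)=0$ at a point, then $uw=0$ at that point.
\end{lemma}
\begin{proof}
The first term of $\T_E$ has rank at most $2<n$, and the second is a multiple of $g$. So both vanish. The trace of the first gives $\langle du,dw\rangle=0$, and then the second gives $Euw=0$.
\end{proof}

On the cylinder $dt^2+\gamma$, let $\phi$ and $\psi$ have level $\mu=E+\kappa^2$. Then twice the trace of $\T_E(e^{-\kappa t}\phi,e^{\kappa t}\psi)$ over $\Sigma$ equals
\begin{align}\label{Pi}
\Pi_\mu(\phi,\psi):=(p+1)\mu\phi\psi-(p-1)\langle\nabla\phi,\nabla\psi\rangle.
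\end{align}
The next lemma is the reason for condition \eqref{band}.

\begin{lemma}\label{independent}
Let $\gamma\in\K$, and let $\mu_1,\dots,\mu_k>0$ be distinct. Let $\phi_j\neq0$ and $\psi_j$ belong to the eigenspace of $\mu_j$. If $\sum_j\Pi_{\mu_j}(\phi_j,\psi_j)=0$, then all $\psi_j$ vanish.
\end{lemma}
\begin{proof}
Near the equator the metric and the eigenfunctions are real analytic. We continue them to $z=i\xi$, $\xi\geq0$. The radius becomes $\hat f=\rho(1+\xi^2/b^2)^{1/2}$, and the arclength becomes $x-X=iy$ with
\begin{align*}
y=\int_0^\xi\left(1-(d\hat f/d\xi)^2\right)^{1/2}d\xi.
\end{align*}
Since $d\hat f/d\xi<\rho/b<1$, the map $\xi\mapsto y$ is an analytic bijection of $[0,\infty)$. As a function of $y$, we have $\hat f\geq\rho$, $\hat f\asymp1+y$, $\hat f'=O(1)$ and $\hat f''=O(y^{-3})$. Equation \eqref{radial} becomes
\begin{align*}
(\hat f^pF_y)_y=\left(\mu-m(m+p-1)\hat f^{-2}\right)\hat f^pF.
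\end{align*}
The coefficient in parentheses is nonnegative, because $\mu\geq\Lambda_m$. By parity, the initial data at $y=0$ are a multiple of $(1,0)$ or $(0,1)$. So a multiple of $F$ is positive and nondecreasing for $y>0$, and $F$ is not the decaying solution. Applying (F1) to $\hat f^{p/2}F$, we obtain
\begin{align*}
F=\hat f^{-p/2}e^{\sqrt\mu y}(C+o(1)),\qquad F_y/F\to\sqrt\mu,\qquad C\neq0.
\end{align*}

A nonzero eigenfunction of level $\mu$ is a finite sum of terms $FY_m$ with different $m$. Its continuation is therefore $\hat f^{-p/2}e^{\sqrt\mu y}(\Psi+o(1))$, where $\Psi\neq0$ is a finite sum of spherical harmonics. Let $\Phi_j,\Psi_j$ be these functions for $\phi_j,\psi_j$. The continuation of $\langle\nabla\phi,\nabla\psi\rangle$ is $-\phi_y\psi_y+\hat f^{-2}\langle\nabla\phi,\nabla\psi\rangle_{S^p}$. Hence, if $\psi_j\neq0$, the $j$-th term of the sum continues to
\begin{align*}
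\hat f^{-p}e^{2\sqrt{\mu_j}y}\left(2p\mu_j\Phi_j\Psi_j+o(1)\right).
\end{align*}
By analyticity the sum vanishes for all $y$, while $\Phi_j\Psi_j\not\equiv0$. The largest $\mu_j$ with $\psi_j\neq0$ would give a contradiction.
\end{proof}

From now on $S$ is fixed. We call $\gamma$ \emph{non-resonant} if $0\notin Z(E)$ for all $E\in S$, and if for distinct $E,\tilde E\in S$ the difference sets satisfy
\begin{align}\label{nonres}
(Z(E)-Z(E))\cap(Z(\tilde E)-Z(\tilde E))=\{0\}.
\end{align}

\begin{lemma}\label{generic}
For any $\gamma$, the metric $\lambda^2\gamma$ is non-resonant for all but countably many $\lambda>0$.
\end{lemma}
\begin{proof}
The first condition excludes countably many $\lambda$. Put $\xi=\lambda^{-2}$. A failure of \eqref{nonres} means that one of countably many equations
\begin{align*}
\sqrt E\left(\pm\sqrt{a_1\xi-1}\pm\sqrt{a_2\xi-1}\right)=\sqrt{\tilde E}\left(\pm\sqrt{a_3\xi-1}\pm\sqrt{a_4\xi-1}\right),\qquad a_i\geq0,
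\end{align*}
holds with nonzero sides. Between branch points, such an equation either has countably many solutions or is an identity. The functions $\sqrt{a\xi-1}$ with distinct $a\geq0$ are linearly independent, since they have different branch points or are constant. In terms of them, the left side has two coefficients $\pm\sqrt E$, or one coefficient $\pm2\sqrt E$, or is zero. The same holds on the right with $\tilde E$. As $E\neq\tilde E$, an identity forces both sides to be zero.
\end{proof}

\section{simultaneous control of the solutions}
Fix an admissible path with $E_1,\dots,E_k\in S$. In this section $m>n+4$ is a Sobolev index. Given a metric $g$, functions $U_j$ and positive weights $\omega_j$, consider
\begin{align}\label{D}
D(v,q)_j=\omega_j^{-1}\left((\Delta_g+E_j)(\omega_jv_j)+\dot\Delta(q)U_j\right),\qquad1\leq j\leq k.
\end{align}
It acts from $\mathcal X=(H^{m+1})^k\times H^m$ to $\mathcal Y=(H^{m-1})^k$, where $q$ is a symmetric $2$-tensor. Let $D_s$ be this operator on $\R\times\Sigma$ for $g=dt^2+\gamma_s$, $\omega_j=e^{-\kappa_j(s)t}$ and $U_j=\omega_j\phi_j(s)$. It commutes with translations in $t$.

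\begin{lemma}\label{frozen}
The operators $D_s$ have right inverses that are bounded uniformly in $s$.
\end{lemma}
\begin{proof}
Take the Fourier transform in $t$. At frequency $\xi\in\R$, the operator acts on $v_j$ by $\Delta_{\gamma_s}+\mu_j-\xi^2-2i\kappa_j\xi$. For large $\abs\xi$ this is invertible with the usual elliptic bounds, and we take $q=0$. For every $\xi$, the range is closed and has finite codimension.

Let $(\psi_j)$ annihilate the range. Then $w_j=e^{(\kappa_j-i\xi)t}\psi_j$ solves $(\Delta+E_j)w_j=0$. For $q=e^{i\xi t}\hat q$, the integrands in \eqref{variation} do not depend on $t$, so that identity holds on $\Sigma$. It yields
\begin{align*}
\sum_j\T_{E_j}(U_j,w_j)=0.
\end{align*}
If $\xi=0$, then $\psi_j$ has level $\mu_j$. By \eqref{Pi} and Lemma \ref{independent}, all $\psi_j$ vanish. If $\xi\neq0$, then $\psi_j=0$ unless $\kappa_j=0$, since eigenvalues are real. By (c), at most one term is left, and it vanishes by Lemma \ref{single} and (F3).

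So the operator is onto at each $(s,\xi)$. It is norm continuous in $(s,\xi)$, so on compact sets it has uniformly bounded right inverses, which can be chosen measurable in $\xi$. Taking real parts gives a real right inverse of $D_s$.
\end{proof}

We shall patch right inverses as follows. For large $R$, choose $\chi_i(t)$, $i\geq0$, with $\sum\chi_i^2=1$ and derivatives $O(1/R)$, such that $\chi_i$ is supported in $iR\leq t\leq(i+2)R$. Suppose that $D^{(i)}$ has a right inverse $Q_i$, with bounds independent of $i$ and $R$. Suppose also that the coefficients of $D-D^{(i)}$ are $O(\epsilon)$ in $C^m$ on $\operatorname{supp}\chi_i$. Commuting $D$ with $\chi_i$ gives
\begin{align}\label{patch}
D\sum_i\chi_iQ_i\chi_i=\mathrm{Id}+O(\epsilon+1/R).
\end{align}

\begin{lemma}\label{core}
Let $g$ be a model metric with non-resonant cross-section $\gamma_0$, and let $u_j$ be solutions at $E_j$ with profiles $(\phi_j(0),\kappa_j(0))$ and amplitudes $a_j$. Let $\omega_j>0$ equal $a_j$ for large $t$. Then \eqref{D}, with $U_j=u_j$, is onto.
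\end{lemma}
\begin{proof}
The coefficients of $D$ tend to those of $D_0$. In \eqref{patch}, use Lemma \ref{frozen} for $i\geq1$, and an elliptic parametrix with $q=0$ for $i=0$. The term $i=0$ contributes a compact error. So the range of $D$ is closed and has finite codimension.

An element of the annihilator has the form $(\omega_jw_j)$, where $(\Delta_g+E_j)w_j=0$. By elliptic estimates, $\omega_jw_j\to0$ at infinity. By \eqref{variation},
\begin{align}\label{Tsum}
\sum_j\T_{E_j}(u_j,w_j)=0.
\end{align}
Suppose that some $w_j\neq0$, and expand each such $w_j$ by Lemma \ref{expansion}. Its leading terms $e^{zt}\psi_{j,z}$ have $\operatorname{Re}z<\kappa_j$, where $\kappa_j=\kappa_j(0)$. They contribute to \eqref{Tsum} constant multiples of the tensors $\T_{E_j}(e^{-\kappa_jt}\phi_j,e^{zt}\psi_{j,z})$, computed on the exact cylinder. Each of these is $e^{(z-\kappa_j)t}$ times a tensor independent of $t$. The exponents $z-\kappa_j$ are nonzero, so by \eqref{nonres} they are all different. The terms whose exponents have the largest real part must therefore vanish separately. This contradicts Lemma \ref{single} and (F3).
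\end{proof}

\begin{proposition}\label{extension}
Let $g$ and $u_j$ be as in Lemma \ref{core}. For all large $T$, there is a model metric $\tilde g$ with cross-section $\gamma_1$, and there are solutions $\tilde u_j$ of $(\Delta_{\tilde g}+E_j)\tilde u_j=0$ with profiles $(\phi_j(1),\kappa_j(1))$. As $T\to\infty$:
\begin{enumerate}[(i)]
\item $\tilde g-g\to0$ in $C^{m-n}(\{t\leq T\})$, and $\tilde u_j\to u_j$ in $C^2_{loc}$;
\item the volume density of $\tilde g$ stays bounded, and $\sup\abs{dt}_{\tilde g}\leq\sup\abs{dt}_g+o(1)$;
\item if $\kappa_j(s)>0$ for all $s$, then $\|\tilde u_j\|_{L^2(\tilde g)}\leq\|u_j\|_{L^2(g)}+o(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the metric $g_L$ of \eqref{gL}, with $\sigma$ to be chosen in Step 2.

\textbf{Step 1. The weights.} Lemma \ref{LG} gives solutions of \eqref{riccati} for $r_L$ on $[T/4,5\tau_1L]$, and for the final warped product on $[\tau_2L,\infty)$. Define $K_j$ to be
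\begin{itemize}
\item $-a_j'/a_j$ for $T/4\leq t\leq T/2$;
\item the first of these solutions for $T/2+1\leq t\leq3\tau_1L$;
\item $\kappa_j(s(\tau))$ for $4\tau_1\leq\tau\leq\tau_2+1$;
\item the second solution for $\tau\geq\tau_2+2$.
\end{itemize}
Interpolate by a cutoff in $t$ in the first gap, and by cutoffs in $\tau$ in the other two. Since $r_L=r$ for $t\leq T$, Lemma \ref{LG} shows that the functions joined in the first gap differ by $O(e^{-cT})$. It also gives $K_j=\kappa_j(s(\tau))+O_\tau(L^{-1})$ on $I$. Keep the weight $\omega_j$ of Lemma \ref{core} for $t\leq T/2$, and continue it by $\omega_j'=-K_j\omega_j$.

\textbf{Step 2. The feedback.} We construct approximate solutions $U_j=\omega_j\Phi_j$. Let $\Phi_j=u_j/\omega_j$ for $t\leq T/2$ and $\Phi_j=\phi_j(s(\tau))$ for $t\geq T/2+1$, with a cutoff in between. For now take $\sigma=0$. The residual
\begin{align*}
e_j=\omega_j^{-1}(\Delta_{g_L}+E_j)U_j
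\end{align*}
is $O(e^{-cT})$ with all derivatives on $[T/2,T/2+1]$. Elsewhere it vanishes unless $\tau\in I$. On $I$, with $\Gamma=e^{2\sigma}\gamma_{s(\tau)}$ and $H=\frac12\operatorname{tr}_\Gamma\partial_\tau\Gamma$, we have
\begin{align}\label{residual}
e_j={}&(\Delta_\Gamma+E_j+K_j^2)\Phi_j-L^{-1}\left(2K_j\partial_\tau+\partial_\tau K_j+HK_j\right)\Phi_j\\
&+L^{-2}(\partial_\tau^2+H\partial_\tau)\Phi_j.\nonumber
\end{align}
So $e_j=O_\tau(L^{-1})$. To leading order, the derivative of \eqref{residual} with respect to $(\Phi,\sigma)$ is
\begin{align*}
\mathcal A_s(v,\sigma)_j=(\Delta_{\gamma_s}+\mu_j)v_j+2\mu_j\sigma\phi_j+(p-1)\langle\nabla\sigma,\nabla\phi_j\rangle,
\end{align*}
an operator on $\Sigma$. If $(\psi_j)$ is orthogonal to its range, then $\psi_j$ has level $\mu_j$, and an integration by parts gives $\sum_j\Pi_{\mu_j}(\phi_j,\psi_j)=0$. By Lemma \ref{independent}, $\mathcal A_s$ is onto. By compactness in $s$, it remains onto for all $s$ when $\sigma$ is restricted to a suitable finite-dimensional subspace of $C^\infty(\Sigma)$. With this restriction, $\mathcal A_s\mathcal A_s^*$ is elliptic and invertible. Thus $\mathcal R_s=\mathcal A_s^*(\mathcal A_s\mathcal A_s^*)^{-1}$ is a right inverse on smooth functions, and it is smooth in $s$. Its $\sigma$-component is the projection of a sum of terms, the $j$-th of which is a product involving $\phi_j$. This is our counterpart of the sum of the terms $\sin2\theta_j$ in \cite{LY}.

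Suppose that $e=O_\tau(L^{-i})$ on $I$, with $i\geq1$. Subtract $\mathcal R_{s(\tau)}e(\tau)$ from $(\Phi,\sigma)$. By \eqref{residual}, the new residual is $O_\tau(L^{-i-1})$. Supports in $\tau$ are preserved. After four such steps, $\sigma$ and $\Phi_j-\phi_j$ are $O_\tau(L^{-1})$ and supported in $I$, and $e=O_\tau(L^{-5})$ on $I$. Lemma \ref{curvature} applies to the resulting $g_L$.

\textbf{Step 3. Exact solutions.} Consider the map
\begin{align*}
\mathcal F(v,q)_j=\omega_j^{-1}(\Delta_{g_L+q}+E_j)(U_j+\omega_jv_j)
\end{align*}
from a small ball of $e^{-t/L}\mathcal X$ to $e^{-t/L}\mathcal Y$. The coefficients of $g_L$ and the functions $\Phi_j$ and $K_j$ are bounded with all derivatives, uniformly in $T$. So $\mathcal F$ is smooth with uniform bounds. By Step 2, $\|\mathcal F(0)\|\leq L^{-4}$ for large $T$.

The derivative $\mathcal F'(0)$ has the form \eqref{D}. Take $R$ large, and then $T$ large. On $t\leq2R$, it coincides with the operator of Lemma \ref{core}. On $iR\leq t\leq(i+2)R$, $i\geq1$, its coefficients are as close as we please to those of $D_s$ with $s=s(iR/L)$, uniformly in $i$. By Lemmas \ref{frozen} and \ref{core} and by \eqref{patch}, it has a right inverse $Q:\mathcal Y\to\mathcal X$ that is bounded uniformly in $T$. Conjugation by $e^{t/L}$ changes the operator by $O(1/L)$, so the same is true in the weighted spaces.

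The contraction principle, applied to $y\mapsto y-\mathcal F(Qy)$, gives a zero $(v^0,q^0)$ of $\mathcal F$ with norm $O(L^{-4})$. The derivative $\mathcal F'(v^0,q^0)$ is still onto.

\textbf{Step 4. Smoothness and compact support.} At infinity, $\omega_je^{-t/L}\asymp e^{-(\kappa_j(1)+1/L)t}$. For large $L$ this exponent is not in $\operatorname{Re}Z(E_j)$ for $\gamma_1$. By (F2), $\partial_v\mathcal F(v^0,q^0)$ is Fredholm. Since $C_c^\infty$ is dense, there is a finite-dimensional space $\mathcal W$ of smooth compactly supported tensors such that $\mathcal F'(v^0,q^0)$ is already onto when $q$ is restricted to $\mathcal W$. Take $q^1\in C_c^\infty$ close to $q^0$. The implicit function theorem gives a zero $(v,q)$ of $\mathcal F$ with $q\in q^1+\mathcal W$, as close as we like to $(v^0,q^0)$.

Put $\tilde g=g_L+q$ and $\tilde u_j=U_j+\omega_jv_j$. The tensor $q$ is smooth, has compact support, and is $O(L^{-4}e^{-\tau})$ in $C^{m-n}$. This is much smaller than the curvature bound of Lemma \ref{curvature}. Hence $\tilde g$ is a model metric with cross-section $\gamma_1$. By elliptic regularity, $\tilde u_j$ is smooth and $v_j=O(e^{-t/L})$ with all derivatives. So $\tilde u_j$ has the required profile. Statements (i) and (ii) are clear from the construction. In case (iii), we have $\omega_j\leq Ce^{-ct}$ uniformly in $T$ and $\tilde u_j=O(\omega_j)$. Together with (i) and (ii), this gives the bound.
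\end{proof}

\section{construction of the metrics}
Enumerate $S=\{E_1,E_2,\dots\}$. We construct metrics with the following property by induction on $k$.

\medskip
\noindent$\mathbf{A}_k$. The metric is a model metric whose cross-section $\gamma\in\K$ is non-resonant and has $b>B\ell$. For each $j\leq k$, there is a solution at $E_j$ with profile $(\phi_j,\kappa_j)$ and $\kappa_j>0$. The function $\phi_j$ is angular, of degree $m_j$. The $m_j$ are distinct, and $\Lambda_{m_j}>E_j$.

\medskip
To obtain $\mathbf A_0$, start from a rotationally symmetric model metric. Join the round sphere to a member of $\K$ with $b>B\ell$ by Minkowski interpolation of convex bodies. Multiply this path by $e^{Cs}$, with $C$ large, to make it increasing. Then apply Lemmas \ref{curvature} and \ref{generic}.

Our paths will consist of finitely many pieces along which the metric is nondecreasing. If two eigenfunctions have the same level at some point, we may \emph{switch} from one to the other. This means inserting a piece on which the metric is constant and $\phi_j$ moves along the segment between them. We change the sign of the second function if that is needed to avoid zero. Each piece is parametrized so that it is stationary near its endpoints. Finally, we multiply the metrics by $\lambda(s)^2$ with $\lambda'>0$. This ensures (a) and (d), and it divides all levels by $\lambda^2$.

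\begin{lemma}\label{step}
From a metric with $\mathbf A_k$, two applications of Proposition \ref{extension} produce a metric with $\mathbf A_{k+1}$. In both applications, $\kappa_j(s)>0$ for all $s$ and all $j\leq k$.
\end{lemma}
\begin{proof}
Write $E=E_{k+1}$.

\textbf{The first path} runs through the family $\gamma[\ell,\rho]$ and carries the indices $j\leq k$. We begin by increasing $\rho$ slightly, to a value $\rho_0$ for which the numbers $\Lambda^j:=\Lambda_{m_j}$ still exceed $E_j$ and differ from $E$. Choose $\delta>0$ so small that the intervals
\begin{align*}
W_j=[(1-10\delta)\Lambda^j,(1+10\delta)\Lambda^j]
\end{align*}
are disjoint, that none of them contains $E$, and that $W_j\subset(E_j,\infty)$. Put $\nu_j^*=\Lambda^j(1+\delta/2)^2(1+\delta)^{-2}$. Take $\rho_1>\rho_0$ so large that there are integers $m_j'$ and $m$ with
\begin{align*}
\nu_j^*<\frac{m_j'(m_j'+p-1)}{\rho_1^2}<(1+\delta)^2\nu_j^*,\qquad(1+\delta)^2E<\frac{m(m+p-1)}{\rho_1^2}<(1+2\delta)^2E.
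\end{align*}
Now let $\ell_1$ be large. The terms $o(1)$ below refer to $\ell_1\to\infty$.
\begin{enumerate}[(1)]
\item Stretch to $\ell=\ell_1$. The levels $\alpha_{m_j}$ remain distinct and larger than $\Lambda^j$. By Lemma \ref{zeropoint}, they end at $\Lambda^j+o(1)$.
\item Stretch to $\ell=(1+\delta)\ell_1$. Let $N_j$ be the integer part of $(2+\delta)\ell_1\sqrt{\Lambda^j}/\pi$. By Lemma \ref{prufer},
\begin{align*}
\nu_{N_j}=(1+\delta/2)^2(\ell_1/\ell)^2\Lambda^j+o(1).
\end{align*}
So $\nu_{N_j}$ crosses $\alpha_{m_j}$. At a crossing, switch $\phi_j$ to the axial eigenfunction.
\item Thicken to $\rho=\rho_1$. By Lemma \ref{prufer}, $\nu_{N_j}=\nu_j^*+o(1)$ in this step and the next.
\item Thicken to $\rho=(1+\delta)\rho_1$. By Lemma \ref{zeropoint} and the choice of $m_j'$, the level $\alpha_{m_j'}$ crosses $\nu_{N_j}$. At a crossing, switch $\phi_j$ to the angular eigenfunction of degree $m_j'$.
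\item Thicken and stretch to a metric $\gamma^0=\gamma[\ell,\rho]$, with $\ell$ very large, such that for some $N$,
\begin{align}\label{tuning}
\Lambda_m=E+4\epsilon_\ell,\qquad\nu_N=E+\epsilon_\ell,
\end{align}
where $\epsilon_\ell$ is given by \eqref{epsl}.
\end{enumerate}
The last step is possible for the following reason. For large $\ell$, the first equation in \eqref{tuning} defines $\rho(\ell)$ in $((1+\delta)\rho_1,(1+2\delta)\rho_1)$. Given a large $\ell'$, choose $N$ with $\nu_N>E+\epsilon_\ell$ at $\ell=\ell'$. Since $\nu_N\to0$ as $\ell\to\infty$, the second equation holds at some $\ell>\ell'$.

From step (2) on, the $j$-th level stays in $W_j$, and at the end $\Lambda_{m_j'}\in W_j$. All the metrics belong to $\K$, because $b>B\ell_1>2\rho_1$ from that step on. Let the scaling factor increase from $1$ to $\lambda_0$. We take $\lambda_0$ so close to $1$ that the levels stay above the $E_j$ and
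\begin{align*}
\lambda_0^2<1+\epsilon_\ell/E.
\end{align*}
By Lemma \ref{generic}, we may also assume that $\lambda_0^2\gamma^0$ is non-resonant. With $\kappa_j=\sqrt{\mu_j-E_j}$, the path is admissible, and we apply Proposition \ref{extension}.

\textbf{The second path} carries the indices $j\leq k+1$. The axial level $\lambda_0^{-2}\nu_N$ is larger than $E$. Lemma \ref{start} gives a solution at $E$ whose profile has this level. The sign of $\kappa_{k+1}(0)$ is the one supplied by that lemma.

First switch $\phi_{k+1}$ to the axial eigenfunction. Then follow the family $\gamma^\beta$ of Lemma \ref{bump}. By Lemma \ref{zeropoint}, \eqref{tuning} and $b>B\ell$, we have
\begin{align*}
E+4\epsilon_\ell<\alpha_m<E+6\epsilon_\ell\qquad\text{for all }\beta,
\end{align*}
whereas $\nu_N$ rises from $E+\epsilon_\ell$ to at least $E+11\epsilon_\ell$. Stop at a value of $\beta$ where $\nu_N=\alpha_m$, and switch $\phi_{k+1}$ to the angular eigenfunction of degree $m$. For $j\leq k$, the function $\phi_j$ remains the angular eigenfunction of degree $m_j'$, with level in $W_j$. For large $\ell$, the $k+1$ levels are distinct.

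Let $\mu(s)$ be the level of $\phi_{k+1}$ before scaling. It is nondecreasing, and $\mu(0)=E+\epsilon_\ell$. We choose the scaling factor with
\begin{align}\label{lambda}
\lambda(0)=\lambda_0,\qquad\lambda'>0,\qquad\lambda(1)^2<1+3\epsilon_\ell/E.
\end{align}
If $\kappa_{k+1}(0)>0$, we keep $\lambda^2<\mu(0)/E$ and put $\kappa_{k+1}=(\lambda^{-2}\mu-E)^{1/2}$.

If $\kappa_{k+1}(0)<0$, the solution is growing, and we have to turn it into a decaying one. Pick $s_*$ with $\mu'(s_*)>0$ and $\mu(s_*)<E+2\epsilon_\ell$. Near $s_*$, put
\begin{align*}
\lambda^2=\mu/E-(s-s_*)^2.
\end{align*}
Since $\mu$ is nondecreasing and $\lambda_0^2<\mu(0)/E$, we can extend $\lambda$ so that \eqref{lambda} holds and $\lambda^2<\mu/E$ for $s\neq s_*$. Then
\begin{align*}
\kappa_{k+1}(s)=\operatorname{sgn}(s-s_*)\left(\lambda^{-2}\mu-E\right)^{1/2}
\end{align*}
is smooth, and it passes from negative to positive values.

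In both cases $\lambda(1)$ may be chosen in an interval, so we can make the final cross-section non-resonant. For large $\ell$, the levels with $j\leq k$ stay above $E_j$. The path is therefore admissible, and we apply Proposition \ref{extension} again.

By \eqref{tuning} and \eqref{lambda}, the final cross-section has $\Lambda_m>E$. It also has $\Lambda_{m_j'}>E_j$ for large $\ell$. The degrees are distinct because the levels are. The strict inequality $b>B\ell$ survives, since $b/\ell$ is invariant under dilations and Lemma \ref{bump} changes the half-height by only $o(1)$. Thus $\mathbf A_{k+1}$ holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{finite}}]
Take a metric with $\mathbf A_k$ for $k=\#S$. A model metric is complete, with bounded curvature and linear volume growth. Its solutions with $\kappa_j>0$ are nonzero and lie in $L^2$. Since $\Delta_g$ is essentially self-adjoint on $C_c^\infty$, they are eigenfunctions.
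\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{countable}}]
We may assume that $S$ is infinite. Let $g^{(1)},g^{(2)},\dots$ be the metrics produced by the successive applications of Proposition \ref{extension}, and let $u_j^{(i)}$ be their solutions. In the $i$-th application, we choose the Sobolev index larger than $i+n+4$, and we choose $T=T_i>T_{i-1}+1$ last. By (i)--(iii), for $T_i$ large the following quantities are smaller than any prescribed $\epsilon_i$:
\begin{itemize}
\item the change of the metric in $C^{i+2}(\{t\leq T_i\})$, and the increase of $\sup\abs{dt}$;
\item for each eigenfunction already constructed, its change in $C^2(\{t\leq i\})$ and the increase of its $L^2$ norm.
\end{itemize}

Let $\epsilon_i\to0$ fast enough. Then $g^{(i)}$ converges in $C^\infty_{loc}$ to a metric $g$, and the sectional curvature stays positive on every compact set. Since $\abs{dt}_g\leq C$ and $t$ is proper, $g$ is complete. For each $j$, the functions $u_j^{(i)}$ converge in $C^2_{loc}$ to a nonzero solution of $(\Delta_g+E_j)u_j=0$. By Fatou's lemma, $u_j\in L^2(g)$. Hence $E_j$ is an eigenvalue.

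By (ii), the volume density of $g^{(i)}$ has a bound $V_i$ that is known before $T_i$ is chosen. The density of $g$ on $\{t\leq T_{i+1}\}$ is then at most $2V_i$. For $R\geq1$, we have $B(0,R)\subset\{t\leq CR\}$. So $\operatorname{vol}B(0,R)\leq C'V_iR$ whenever $T_i\leq CR\leq T_{i+1}$. It remains to take $T_i$ so large that $h\geq C'V_i$ on $[T_i/C,\infty)$.
\end{proof}

\section{Appendix}
\begin{proof}[\textbf{Proof of Lemma \ref{expansion}}]
On the end, $\tilde w=r^{(p+1)/2}w$ satisfies
\begin{align*}
\tilde w''=\left(-r^{-2}\Delta_\gamma-E+O(t^{-2})\right)\tilde w,
\end{align*}
where the remainder is a function of $t$. Let $A>0$ exceed the growth exponent of $w$. Let $y(t)$ be the $L^2(\Sigma)$ norm of the projection of $\tilde w$ to the levels above $2(A^2+E+1)$. For large $t$, we have $y''\geq A^2y$ wherever $y>0$. Since $y=o(e^{At})$, the maximum principle gives $y=O(e^{-At})$.

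The remaining part of $w$ is a finite sum of separated solutions, and these are described by (F1). By (F3), $w$ has a nonzero component at some level. Taking $A$ large, we get both assertions in $L^2(\Sigma)$. Elliptic estimates give them with all derivatives.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{LG}}]
The difference $Y=K-\kappa$ satisfies
\begin{align*}
Y'=\left(2\kappa+Y+O(\delta)\right)Y+O(\delta).
\end{align*}
Solve backwards in $t$ if $\kappa>0$, and forwards if $\kappa<0$. In that direction, the interval $\abs Y\leq C\delta$ is invariant. We start from $Y=0$ at the appropriate endpoint, and pass to a limit if that endpoint is infinite.

Two solutions satisfy $(K_1-K_2)'=(K_1+K_2-(p+1)r'/r)(K_1-K_2)$. The coefficient has constant sign and modulus at least $c$, which gives the second claim.

If $r$ is a function of $\tau$, we can solve recursively for a sum $K^N=\kappa+\sum_{1\leq i\leq N}L^{-i}k_i(\tau)$ that satisfies \eqref{riccati} up to $O_\tau(L^{-N})$. The same stability gives $K-K^N=O(L^{-N})$ on compact subsets. By the equation, this bound also holds for all $t$-derivatives. Since $N$ is arbitrary, the last claim follows.
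\end{proof}

\end{document}
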